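\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\title{The decorated honeycomb uniquely minimizes perimeter\\ among tilings with two disparate areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study least-perimeter tilings of the plane by chambers of two areas, $1$ and $\eps$, with no restriction on the period or on the shape of the chambers. When $\eps$ is small and there are two small chambers for each large one, we prove that the only optimal periodic tiling is the honeycomb with a Reuleaux triangle at every vertex, and that this tiling is locally minimizing. With fewer small chambers, the least perimeter per chamber is approached by separating into a decorated and a plain honeycomb. We also solve the problem for nearly equal areas, where it is best to sort the chambers by size. The remaining cases are discussed at the end.
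\end{abstract}

\section{Introduction}

By Hales' theorem \cite{Hales}, regular hexagons give the cheapest division of the plane into chambers of equal area. The corresponding problem for two areas, $1$ and $\eps$, is open. For small $\eps$ there is a natural candidate: take a honeycomb and replace each vertex by a small curvilinear triangle, whose three circular sides meet the edges at 120 degrees. In this paper we prove that this tiling is optimal, and we find the least perimeter per chamber whenever there are at most two small chambers for each large one. We also treat $\eps$ close to $1$.

For convex chambers of equal area the honeycomb theorem is due to Fejes T\'oth \cite{FejesToth}, and a quantitative form of the general theorem was obtained by Caroccia and Maggi \cite{CM}. The two-area problem arises in the physics of foams. Fortes and Teixeira \cite{FT}, and then Teixeira, Graner and Fortes \cite{TGF}, compared candidates having equal numbers of large and small chambers. Nobili and Novaga \cite{NN} studied lattice tilings with unequal volumes, and Nobili, Novaga and Paolini \cite{NNP1} solved the planar problem among tilings with \emph{one chamber of each area per period}. For small $\eps$ their minimizer has a triangle at every second vertex of a honeycomb. For the $\ell_1$ perimeter they have recently found locally minimizing tilings with two areas \cite{NNP2}. To our knowledge, no tiling with unequal chambers was known to be optimal for the Euclidean perimeter once the period is unrestricted. The multi-bubble theorem \cite{Wang} covers at most three bounded chambers in the plane.

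Our approach comes from the work of Alama, Bronsard and Vriend \cite{ABV} on the lens cluster. They let the ratio of two areas diverge, so that the large chambers become infinite, and they pass minimality between the finite and the infinite problem by cutting and pasting. Seen from a small chamber, our tiling becomes in the same way a cluster with three infinite chambers. With one finite chamber, the optimal such cluster was shown in \cite{NPT} to be the Reuleaux triangle (see \cite{Benitez} for the anisotropic case). We need a bound for any number of finite chambers, and we obtain it from the fact that the Reuleaux triangle has constant width.

\subsection*{Tilings}

We write $|E|$ for the area of $E$ and $P(E)$ for its perimeter, as in \cite{Maggi}.

\begin{defn}
A \emph{periodic tiling} is a family of bounded sets of finite perimeter and positive area, called \emph{chambers}, which partition $\R^2$ up to null sets and fall into finitely many orbits under a lattice $\Lambda$ of translations. Its \emph{perimeter per period} is $P=\frac12\sum P(E)$, the sum being over one chamber from each orbit.
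\end{defn}

The lattice is arbitrary, and the chambers need not be connected.

\begin{defn}
A tiling is \emph{locally minimizing} if its perimeter in a disc cannot be lowered by a change, compactly supported in that disc, which preserves the area of every chamber.
\end{defn}

\subsection*{The Main Result}

A \emph{Reuleaux triangle} of width one is the intersection of the three unit discs centered at the vertices of an equilateral triangle of side one. Its area is $(\pi-\sqrt3)/2$ and its perimeter is $\pi$. Set
\[
h=12^{1/4}=1.861\ldots,\qquad c_0=\sqrt{2(\pi-\sqrt3)}=1.679\ldots,\qquad
g=c_0\sqrt\eps+\frac h2\left(\sqrt{1+2\eps}-1\right).
\]

\begin{defn}
The \emph{decorated honeycomb} is obtained from the tiling by regular hexagons of area $1+2\eps$ by inserting a Reuleaux triangle of area $\eps$ centered at each vertex, with its corners on the three edges.
\end{defn}

Each period contains one chamber of area $1$ and two of area $\eps$. Each triangle adds $c_0\sqrt\eps$ to the length, so the perimeter per period is $h\sqrt{1+2\eps}+2c_0\sqrt\eps=h+2g$.

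\begin{thm}[Main Result]\label{main}
There is $\eps_0>0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item Let $0<\eps\le\eps_0$. A periodic tiling with $N$ chambers of area $1$ and $M$ chambers of area $\eps$ per period satisfies
\[ P\ge hN+gM. \]
Equality holds only for the regular honeycomb, where $M=0$, and the decorated honeycomb, where $M=2N$.
\item A periodic tiling whose chambers have areas in $[1-\eps_0,1]$ satisfies $P\ge h\sum\sqrt{|E|}$. Equality holds only for a regular honeycomb.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
For $\eps\le\eps_0$ the decorated honeycomb is locally minimizing. Moreover, the least perimeter $p_\eps(N,M)$ of a planar cluster with $N$ chambers of area $1$ and $M$ of area $\eps$ satisfies
\begin{align*}
0\le p_\eps(N,M)-hN-gM&\le C\sqrt N &&\text{if }\eps\le\eps_0\text{ and }M\le2N,\\
0\le p_\eps(N,M)-hN-h\sqrt\eps\,M&\le C\sqrt{N+M} &&\text{if }1-\eps_0\le\eps\le1.
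\end{align*}
\end{cor}

The tiling with a triangle at every second vertex has perimeter $h\sqrt{1+\eps}+c_0\sqrt\eps$ per period, which exceeds $h+g$ by about $h\eps^2/8$. So for small $\eps$ this candidate, although optimal in the class of \cite{NNP1}, loses to a mixture of two phases. The constant $\eps_0$ comes from compactness and is not explicit. We do not solve the problem for intermediate $\eps$, or for small $\eps$ and $M>2N$.

The proof has two parts. In Section 2 we replace the area constraints by a reward for each chamber, and show that the small chambers of an optimal partition converge to Reuleaux triangles at separate junctions. In Section 3 we remove these triangles and estimate what remains, following Hales' scheme of summing an inequality over the faces. Section 4 lists some open cases.

\section{A Limit at the Junctions}

Let $\T$ be a flat torus whose closed geodesics are all longer than $20$. For a partition $\E$ of $\T$ into finitely many chambers of finite perimeter, put
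\[
\F(\E)=P(\E)-\sum_{E\in\E}w(|E|),\qquad P(\E)=\frac12\sum_{E\in\E}P(E).
\]
For the two parts of Theorem~\ref{main} we use, respectively,
\[
\text{(a)}\quad w(a)=\max\{h\min(a,1),\ g\min(a/\eps,1)\},\qquad
\text{(b)}\quad w(a)=h\min\{a/\sqrt{1-\eps},\ \sqrt a,\ 1\}.
\]
In both cases $\eps$ is small, and all constants below are independent of $\eps$ and $\T$ unless stated otherwise. The function $w$ is nondecreasing, subadditive and Lipschitz, with $w\le h$ and $w(a)<2\sqrt{\pi a}$ for $a>0$.

Suppose that $\F(\E)$ cannot be lowered by redistributing a disc of radius one among the chambers. Then $\E$ is an almost minimizer of perimeter, and the planar regularity theory applies \cite{Morgan}, \cite[Chapter 30]{Maggi}, \cite{CLM}. The boundary set $\Sigma$ consists of finitely many $C^{1,1}$ \emph{edges}, each separating two different chambers, which meet in threes at 120 degrees at the \emph{vertices}. Variations preserving all areas show that each edge $e$ has constant curvature $\kappa_e$, and that the three cyclically oriented curvatures at a vertex sum to zero. The components of $\T\setminus\Sigma$ are called \emph{faces}.

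\begin{defn}
A partition is \emph{locally optimal} if its chambers are connected and $\F$ cannot be lowered by redistributing a disc of radius one or by merging two adjacent chambers.
\end{defn}

Giving a face $F$ to the chamber across one of its edges $e$ loses a reward of at most $w(|F|)$. Hence, in a locally optimal partition,
\begin{equation}\label{edge}
\len(e)\le w(|F|)\le h\qquad\text{for each edge $e$ of }F.
\end{equation}
In particular no edge is a closed curve. It would be a circle, and \eqref{edge} for the face just inside it would contradict $w(a)<2\sqrt{\pi a}$. If $F$ has $n_F$ edges and Euler characteristic $\chi_F$, then Euler's formula for a trivalent graph on $\T$ reads
\begin{equation}\label{euler}
\sum_F(n_F-6\chi_F)=0.
\end{equation}

\begin{lem}\label{exist}
The infimum of $\F$ over all finite partitions of $\T$ is attained by a locally optimal partition.
\end{lem}

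\begin{proof}
By compactness there is a minimizer among partitions with at most $j$ chambers. It is regular, and \eqref{edge} and \eqref{euler} hold for it. By \eqref{euler}, at least one seventh of its faces have at most six edges. For such a face $P(F)\le6\operatorname{Lip}(w)|F|$, so the isoperimetric inequality bounds $|F|$ from below in terms of $w$. Thus the number of faces is at most some $j_0=j_0(w,\T)$ independent of $j$. Declaring each face to be a chamber does not increase $\F$, by subadditivity. So the minimum for $j=j_0$ is the infimum over all $j$, and it is attained with connected chambers.
\end{proof}

We shall examine a locally optimal partition at two scales, and the following notion covers both. Put $\theta=0.96$.

\begin{defn}
Let $\alpha\ge0$. Call a face \emph{small} if its area is less than $\alpha$, and \emph{large} otherwise. A regular partition $\E$ into faces is \emph{$\alpha$-almost minimal} if
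\begin{equation}\label{AM}
P(\E)\le P(\E')+\sum_{F\text{ large}}2|F\setminus F'|+\sum_{F\text{ small}}\theta\sqrt{\pi|F\setminus F'|}
\end{equation}
whenever $\E'=\{F'\}$ is obtained by redistributing a disc of radius at most one.
\end{defn}

In case (b) we have $\operatorname{Lip}(w)<2$, so a locally optimal partition is $0$-almost minimal. In case (a) it is $\alpha$-almost minimal with $\alpha=g/h$. Indeed, $w(a)=h\min(a,1)$ for $a\ge\alpha$, while $w(a)=g\min(a/\eps,1)$ for $a\le\alpha$, and $g/\sqrt\eps<\theta\sqrt\pi$. Since $g/\sqrt\eps<2$, its dilate by the factor $\eps^{-1/2}$ is $0$-almost minimal. Note that \eqref{AM} gives $|\kappa_e|\le2$ on every edge between two large faces.

The next lemma is a bounded-scale version of the surgery along a large circle used in \cite{ABV}, where it is attributed to Morgan. Call a disc \emph{good} if its boundary meets no small face, and crosses $\Sigma$ transversally in at most three points, none of them a vertex.

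\begin{lem}\label{circle}
For each $\eta\in(0,\frac14]$ there are $r_\eta,\alpha_\eta>0$ such that, in an $\alpha$-almost minimal partition with $\alpha\le\alpha_\eta$, every point is the center of a good disc with radius in $[r_\eta,\eta]$. Moreover $\len(\Sigma\cap B_\rho)\le400\rho$ for every disc $B_\rho$ with $\rho<1$.
\end{lem}

\begin{proof}
Fix the center. For almost every $\rho$, the circle $\partial B_\rho$ is transversal to $\Sigma$ and avoids the vertices. Let $\Sigma$ cut it into $k$ arcs in large faces and $s$ arcs in small faces, with $k=s=0$ if there is no crossing. Let $\sigma$ be the length of the part of the circle lying in small faces. Define
\[
\ell_L=\tfrac12\sum_{F\text{ large}}P(F;B_\rho),\qquad
\ell_S=\tfrac12\sum_{F\text{ small}}P(F;B_\rho),\qquad
f(\rho)=\ell_L+(1-\theta)\ell_S.
\]
The function $f$ is nondecreasing, and $f'\ge k+(1-\theta)s$ by the coarea formula. The isoperimetric inequality gives
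\begin{equation}\label{smallsum}
\sum_{F\text{ small}}\sqrt{\pi|F\cap B_\rho|}\le\ell_S+\sigma/2.
\end{equation}
Giving all of $B_\rho$ to one face, we get $f\le2\pi\rho+\sigma/2+2\pi\rho^2\le16\rho$ from \eqref{AM}. This proves the length bound. With \eqref{smallsum} it also gives
\[
\int_0^\rho\sigma=\sum_{F\text{ small}}|F\cap B_\rho|\le C\sqrt\alpha\,\rho.
\]

We now use a better competitor. Cut off the small faces along the circle, at cost at most $\sigma$, and extend the large arcs across the gaps. Join the resulting $k$ division points to the center by radii. If $k\ge4$, two adjacent radii form an angle of at most 90 degrees, and replacing them by a Steiner tree saves $\delta\rho$, where $\delta>0$ is absolute. Hence
\[
f(\rho)\le\left(k-\delta\mathbf 1_{\{k\ge4\}}\right)\rho+2\sigma+2\pi\rho^2.
\]
If $B_\rho$ is not good, then $k\ge4$, or $s\ge1$, or $\sigma=2\pi\rho$. In each case
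\[
f'-f/\rho\ge\delta_1-3\sigma/\rho-2\pi\rho,\qquad\delta_1=\min(\delta,1-\theta).
\]
If no radius in $[r,\eta]$ is good, we divide by $\rho$ and integrate to obtain
\[
16\ge\delta_1\log(\eta/r)-C\sqrt\alpha/r^2-2\pi.
\]
This fails if we first choose $r$ small and then $\alpha$ small.
\end{proof}

For a Reuleaux triangle $K$ of width one, let $H_K(\nu)=\max_{z\in K}z\cdot\nu$ and $P_K(F)=\int_{\partial F}H_K(\nu)$, where $\nu$ is the outer normal. Then $P_K$ is unchanged by translating $K$, and $H_K(\nu)+H_K(-\nu)=1$. Wulff's inequality \cite[Chapter 20]{Maggi} and the fact that $K$ contains a disc of radius $2/5$ give
\begin{equation}\label{wulff}
P_K(F)\ge2\sqrt{|K||F|}=c_0\sqrt{|F|},\qquad P_K(F)\ge\tfrac25P(F).
\end{equation}
Equality in the first holds only when $F$ is a translate of a dilate of $K$.

The faces contained in a good disc are called \emph{inner}. The others which meet it play the role of infinite chambers. Part (i) below combines a paired calibration \cite{LM} with Wulff's inequality, in the manner of Winterbottom's construction \cite{Winterbottom}. Constant width lets it apply to any number of inner faces.

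\begin{lem}\label{inside}
Let $B$ be a good disc of radius $\rho\le\frac14$ in an $\alpha$-almost minimal partition. If there are no inner faces, then $B$ contains at most one vertex. Otherwise the union $U$ of the closed inner faces is a topological disc, $\partial U$ consists of three arcs shared with three different faces, and $B\setminus U$ contains no vertex. Let $S$ be the length of the shortest network joining the three endpoints of these arcs, and let $\ell=\frac12\sum_{F\subset U}P(F)$. Then:
\begin{enumerate}[label=(\roman*)]
\item For some Reuleaux triangle $K$ of width one, $\len(\Sigma\cap U)-S\ge\sum_{F\subset U}P_K(F)$.
\item Redistributing $\conv U$ can lower the perimeter by at least $\len(\Sigma\cap U)-S$. Moreover $|\conv U|\le\ell^2/\pi$.
\end{enumerate}
\end{lem}

\begin{proof}
At most three components $O_j$ of $B\setminus\Sigma$ reach $\partial B$, and they lie in different faces. All other components are inner faces. Since the vertices are trivalent, each component $U'$ of $U$ is a topological disc.

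Suppose $U'$ touches at most two of the $O_j$, and give it to the one sharing the longer boundary with it. This saves at least $\ell'=\frac12\sum_{F\subset U'}P(F)$. The error in \eqref{AM} is at most $\theta\ell'$, because $\sqrt{\pi|F|}\le P(F)/2$ and $2|F|\le\rho P(F)$. This is a contradiction, so $U'$ touches three regions $O_1,O_2,O_3$. Two such components, together with the exterior of $B$, would give a planar drawing of the complete bipartite graph on $3+3$ vertices. So $U$ is connected. If $O_j$ met $\partial U$ in two separate arcs, a loop through $O_j$ and $U$ would cut another $O_i$ off from $\partial B$. So $\partial U$ consists of three arcs. After contracting $U$ to a point, $\Sigma\cap B$ is a forest with at most three leaves, which gives the statements about vertices.

(i) Let the arc $\gamma_j=\partial U\cap\partial O_j$ run counterclockwise from $p_j$ to $p_{j+1}$. Then $\int_{\gamma_j}\nu=R(p_{j+1}-p_j)$, with $R$ the clockwise quarter turn. Let $z$ minimize $\sum|p_j-z|$. The optimality condition provides vectors $u_j$ with
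\[
|u_j|\le1,\qquad\sum u_j=0,\qquad S=\sum u_j\cdot p_j,
\]
at least two of which are unit vectors. Choose $\xi_j$ with $\xi_j-\xi_{j-1}=Ru_j$. Then $S=-\sum\xi_j\cdot\int_{\gamma_j}\nu$.

The triangle $\xi_1\xi_2\xi_3$ has two sides of length one and a third of length at most one. It therefore lies in a Reuleaux triangle $K$ of width one. As $K$ has diameter one, $H_K(\nu)-\xi_j\cdot\nu\le1$. Integrating over the $\gamma_j$ gives
\[
P(U)\ge\int_{\partial U}H_K(\nu)+S.
\]
On an edge between two inner faces, $1=H_K(\nu)+H_K(-\nu)$. Adding these edges proves (i).

(ii) Let $m_j$ be the winding number of the loop $\gamma_j+[p_{j+1},z]+[z,p_j]$, and put $\varphi_j=\mathbf 1_{O_j}+m_j$. This function does not jump across $\gamma_j$, so its jumps in $B$ lie in $(\Sigma\setminus U)\cup\bigcup_i[z,p_i]$. Assign each point of $B$ to the first index $j$ maximizing $\varphi_j$. The new boundary lies in the same set, and nothing changes outside $\conv U$, where all $m_j$ vanish. Finally, $P(\conv U)\le P(U)\le2\ell$ gives the area bound.
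\end{proof}

\begin{lem}\label{sep}
There is $r_0>0$ such that the vertices of a $0$-almost minimal partition are at least $r_0$ apart.
\end{lem}

\begin{proof}
Take a good disc centered at a vertex, with $\eta=1/400$, so that $\ell\le1$. If it had inner faces, then \eqref{wulff}, Lemma~\ref{inside} and \eqref{AM} would give $\frac45\ell\le2|\conv U|\le\frac2\pi\ell^2$, which is false. So the disc contains no other vertex.
\end{proof}

We can now pass to the limit in which the small chambers have unit size.

\begin{lem}\label{limit}
Let $G_i$ be bounded connected open sets whose boundaries consist of circular arcs of length at least $r_0$ and curvature at most $2$ in absolute value. Let $K_i$ be Reuleaux triangles of width one. If
\[
P_{K_i}(G_i)-c_0\min(|G_i|,1)=o(P(G_i)),
\]
then $P(G_i)$ is bounded. Up to rigid motions, $G_i$ converges to the Reuleaux triangle of unit area, and the curvature of each of its arcs tends to $c_0/2$.
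\end{lem}

\begin{proof}
By \eqref{wulff}, $P(G_i)$ is bounded, and hence so are the diameter of $G_i$ and its number of arcs. After rigid motions, $K_i=K$ is centered at the origin. Along a subsequence the arcs converge smoothly and $G_i\to G$ in $L^1$. With $a=|G|$,
\[
c_0\min(a,1)=\lim P_K(G_i)\ge P_K(G)\ge c_0\sqrt a.
\]
The limit is at least $\frac25r_0>0$. So $a=1$ and both inequalities are equalities. Thus $G$ is a Reuleaux triangle. Since $H_K>0$, no part of the oriented limit arcs cancels, so each of them is a subarc of $\partial G$ with the same orientation. Its curvature is $\sqrt{|K|}=c_0/2$.
\end{proof}

\begin{prop}\label{structure}
There is $r_1>0$ such that, for small $\eps$, every locally optimal partition in case (a) has the following properties.
\begin{enumerate}[label=(\roman*)]
\item Each small face $E$ is a convex curvilinear triangle of area exactly $\eps$, with three large neighbors. After dilation by $\eps^{-1/2}$ it is within $o(1)$ of a Reuleaux triangle.
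\item Replace the boundary of each small face by the Steiner tree of its three vertices. The vertices of the resulting network $\Gamma$ are at least $r_1$ apart. Each replacement saves at least $c_0\sqrt\eps$ in length.
\item A neighbor $F$ of $E$ receives the area $\eps/3+d_{F,E}$, where
\[
\sum_Fd_{F,E}=0,\qquad|d_{F,E}|\le C\eps^{3/2}(|\kappa_e|+|\kappa_{e'}|),
\]
and $e,e'$ are the two edges of $F$ leaving $E$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{sep} for the dilated partition, every edge has length at least $r_0\sqrt\eps$. Its curvature is at most $2/\sqrt\eps$. Consider a good disc of radius at most $\eta$ which has inner faces, where the constant $\eta$ is fixed below. With $K$ from Lemma~\ref{inside}, put
\[
D(F)=P_K(F)-c_0\sqrt\eps\min(|F|/\eps,1)\ge0.
\]
We have $w(a)\le c_0\sqrt\eps\min(a/\eps,1)+3a$. The three faces around $U$ are large, so each loses a reward of at most $h$ per unit of area lost. Local optimality and Lemma~\ref{inside} therefore give
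\begin{equation}\label{Dsum}
\sum_{F\subset U}D(F)\le3|U|+h|\conv U|\le2\ell^2.
\end{equation}

By Lemma~\ref{limit} there are absolute constants $\delta_2,C$ such that $D(F)\le\delta_2P(F)$ implies that $P(F)\le C\sqrt\eps$ and that every edge of $F$ bulges strictly outward. Call such a face \emph{round}. Two round faces cannot share an edge.

Suppose that $U$ is not a single round face. Then each round inner face shares an edge, of length at least $r_0\sqrt\eps$, with an inner face that is not round. Consequently
\[
\ell\le C\sum_{F\subset U\text{ not round}}P(F)\le C\sum_{F\subset U}D(F)\le C\ell^2.
\]
Since $\ell\le400\eta$, this is impossible for a suitable absolute $\eta$, which we now fix.

So $U$ is one round face $E$ with three edges, and \eqref{Dsum} gives $D(E)\le C\eps$. Lemma~\ref{limit} shows that $|E|/\eps\to1$, that $\sqrt\eps\,\kappa_e\to c_0/2$ on each edge of $E$, and that $\eps^{-1/2}E$ approaches a Reuleaux triangle. If $|E|\ne\eps$, moving an edge of $E$ in both directions gives $|\kappa_e-w'(|E|)|\le h$. This is impossible, since $\sqrt\eps\,w'(|E|)$ is either $0$ or $c_0+o(1)$.

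Every small face is inner for a good disc centered at any of its points, so (i) follows. For (ii), center a good disc at a vertex of $\Gamma$ and take $r_1=r_\eta$. Lemma~\ref{inside} shows that the disc contains no other vertex of $\Gamma$, and with \eqref{wulff} it gives the saving.

For (iii), let the sides of $E$ have curvatures $1/\rho_j$. Because the angles are 120 degrees, $E$ is the intersection of three discs whose centers are at distances $(\rho_i^2+\rho_j^2-\rho_i\rho_j)^{1/2}$. The fraction of $E$ given to each neighbor is thus a smooth function of the three curvatures. It is homogeneous of degree zero and equals $1/3$ when they agree. The curvatures are of order $\eps^{-1/2}$. By the condition at the vertices, their differences are the curvatures of the edges leaving $E$, up to sign.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\tau(x)$ denote the truncation of $x$ to $[-\frac12,\frac12]$, and put $b=0.0505/2$. We use the following hexagonal isoperimetric inequality.

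\begin{thm}[{Hales \cite[Theorem 4]{Hales}}]\label{hales}
Let a closed, piecewise simple, rectifiable plane curve of length $L$ and signed area $A$ be divided into $n\ge2$ arcs. Let $x_i$ be the signed area between the $i$th arc and its chord, and let $T=\sum\tau(x_i)$. If $A\ge2\pi\sqrt3/(3n^2)$, then
\[
\tfrac12L+\tfrac h2T+b(n-6)\ge h\min(A,1).
\]
Equality holds only for the regular hexagon of unit area.
\end{thm}

\subsection*{The estimate on a torus}

Call a face \emph{exceptional} if it is the complement in $\T$ of finitely many disjoint closed topological discs. There is at most one such face.

\begin{prop}\label{torus}
For small $\eps$, every locally optimal partition satisfies $\F\ge-h$. If it has no exceptional face, then $\F\ge0$. In that case equality holds only for the unit honeycomb and the decorated honeycomb in case (a), and only for a regular honeycomb with area in $[1-\eps,1]$ in case (b).
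\end{prop}

We may assume that $\Sigma\ne\emptyset$, since otherwise $\F=-h$ and the only face is exceptional. In case (a), let $\Gamma$ be the network of Proposition~\ref{structure} and put
\[
\lambda=\frac{g-c_0\sqrt\eps}{\eps}=\frac h{1+\sqrt{1+2\eps}}.
\]
In case (b), let $\Gamma=\Sigma$ and $\lambda=h/2$. In both cases $\Gamma$ is trivalent, each edge separates two different faces, and so no edge is a loop. The vertices are at least $r_1$ apart, after decreasing $r_1$ to $r_0$ if necessary. Each edge $e$ of $\Gamma$ is an arc of $\Sigma$ with $|\kappa_e|\le2$, extended at each end by a segment of length $O(\sqrt\eps)$ or not at all.

The faces of $\Gamma$ correspond to the large faces $F$ of $\Sigma$. We write $|F|$ for the original area and $a_F$ for the area received from small faces. The perimeter $L_F$, the number of edges $n_F$ and the Euler characteristic $\chi_F$ now refer to $\Gamma$. For an edge $e$ of $F$, let $x_e$ be the signed area between $e$ and its chord, counted positively away from $F$. Put $T_F=\sum_e\tau(x_e)$ and
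\[
\G(F)=\tfrac12L_F+\lambda T_F+b(n_F-6\chi_F)-w(|F|)-\lambda a_F.
\]
The terms $T_F$ cancel in the sum over $F$, and \eqref{euler} holds for $\Gamma$. So Proposition~\ref{structure} gives
\begin{equation}\label{sum}
\F\ge\sum_F\G(F).
\end{equation}

Call $F$ \emph{hexagonal} if it is a disc with six edges, its vertices are close to those of a regular hexagon of unit area, and its curvatures $\kappa_e$ are close to zero. The tolerance is a fixed absolute constant, small enough for the numerical estimates below. All other faces are called \emph{defects}.

\begin{lem}\label{defect}
There is $\delta_0>0$ such that, for small $\eps$, every defect satisfies $\G(F)\ge\delta_0(n_F+1)$, except that an exceptional face may only satisfy $\G(F)\ge\delta_0(n_F+1)-h$.
\end{lem}

\begin{proof}
Dido's inequality gives $|x_e|\le\len(e)^2/2\pi$, so $|\tau(x_e)|\le\len(e)/2\sqrt\pi$. Since $\lambda\le h/2$, each edge contributes at least $0.23\len(e)$ to $\frac12L_F+\lambda T_F$. Also $\lambda a_F\le\eps n_F$. Therefore
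\[
\G(F)\ge0.23L_F+(b-\eps)n_F-6b\chi_F-h.
\]
This proves the claim if $L_F\ge10$, because $6b+h<2.1$. It also proves the claim for an exceptional face, where $\chi_F<0$.

In the remaining case, all boundary curves of $F$ are contractible and $F$ is a planar disc, possibly with holes. Its number of edges is at most $10/r_1$. Suppose that the lemma fails. Then there is a sequence of such defects with $\eps\to0$ and $\limsup\G(F)\le0$. Along a subsequence their outer boundaries converge to a closed curve made of $n\ge2$ circular arcs, with length $L>0$ and signed area $A\ge\lim|F|$.

By \eqref{edge}, $L\le nhA$. Together with $4\pi A\le L^2$, this gives
\[
A\ge\frac{4\pi}{n^2h^2}=\frac{2\pi\sqrt3}{3n^2}.
\]
So Theorem~\ref{hales} applies to the limit curve. Each hole adds at least $6b$ to $\G(F)$. Hence there are eventually no holes, and equality holds in Theorem~\ref{hales}. The limit is then the regular unit hexagon, with $T=0$ and hence $n=6$. So the faces are eventually hexagonal, a contradiction.
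\end{proof}

Let $F$ be hexagonal, so that $T_F=\sum x_e$. Its chords have lengths $s_e$ close to $s_0=h/3$, and they bound a hexagon of area $A_F=|F|+a_F-T_F$. The isoperimetric inequality for hexagons gives $\frac12\sum s_e\ge h\sqrt{A_F}$.

Among curves with chord $s$ and signed area $x$, the shortest is a circular arc, of length $s+6x^2/s^3+O(x^4)$. Since $6/s_0^3>25$, we have $\len(e)-s_e\ge24x_e^2$. The edge $e$ also contains an arc of curvature $\kappa_e$ and length at least $r_1/2$, so $\len(e)-s_e\ge c\kappa_e^2$. Thus, for some $c_1>0$,
\begin{equation}\label{excess}
\len(e)-s_e\ge\max\{24x_e^2,\ 20x_e^2+4c_1\kappa_e^2\}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{torus} in case (a)]
Put $\psi(y)=h(\sqrt{1+y}-1)-\lambda y$. Then $\psi(0)=\psi(2\eps)=0$, and near the origin $-0.48\le\psi''\le-0.46$ and $|\psi'|\le0.1$. Hence
\begin{equation}\label{psi}
\psi(y)\ge0.23\,y(2\eps-y),\qquad|\psi'(y)|\le0.48\,\eps\qquad\text{for }0\le y\le2\eps.
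\end{equation}

Let $F$ be hexagonal and write $|F|=1+t_F$. Since $\lambda$ and $h-\lambda$ both exceed $0.9$,
\begin{align*}
\G(F)&\ge\sum_e(10x_e^2+2c_1\kappa_e^2)+\lambda t_F-h\min(t_F,0)+\psi(t_F+a_F-T_F)\\
&\ge\sum_e(10x_e^2+2c_1\kappa_e^2)+0.8|t_F|+\psi(a_F-T_F).
\end{align*}
Suppose that $k_F$ of the six vertices of $F$ come from small faces. Write $a_F=y_F+d_F$, with $y_F=k_F\eps/3$ and $d_F=\sum_Ed_{F,E}$, and put $q_F=\psi'(y_F)$. We have
\[
(d_F-T_F)^2\le7\Big(d_F^2+\sum_ex_e^2\Big),\qquad d_F^2\le C\eps^3\sum_e\kappa_e^2.
\]
Expanding $\psi$ about $y_F$ therefore gives
\begin{equation}\label{facea}
\G(F)\ge\sum_e(8x_e^2+c_1\kappa_e^2)+0.8|t_F|+\psi(y_F)+q_F(d_F-T_F).
\end{equation}
Call $F$ \emph{partial} if $1\le k_F\le5$. By \eqref{psi}, $\psi(y_F)\ge0.12\,\eps^2$ for a partial face, and $\psi(y_F)=0$ for the other hexagonal faces.

We sum the last term of \eqref{facea} over the hexagonal faces, and regroup it by edges and by small faces.
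\begin{enumerate}
\item \emph{An edge between hexagonal faces $F,F'$} contributes $-(q_F-q_{F'})x_e$. This vanishes if $k_F=k_{F'}$. Otherwise one of the two faces is partial, since faces with $k=0$ and $k=6$ cannot share a vertex. The contribution is then at least
\[
-0.96\,\eps|x_e|\ge-16x_e^2-0.0144\,\eps^2.
\]
The first term is paid by the terms $8x_e^2$ of the two faces. We charge the second to the partial face, which pays at most $0.09\,\eps^2$ for its six edges.

\item \emph{An edge between a hexagonal face and a defect} contributes at least $-C\eps$. We charge this to the defect.

\item \emph{A small face $E$} contributes the sum of $q_Fd_{F,E}$ over its hexagonal neighbors. This vanishes if all three neighbors are hexagonal with $k_F=6$. Otherwise it is at least $-C\eps^{5/2}$, and we charge it to a neighbor which is partial or a defect.
\end{enumerate}
By \eqref{sum} and Lemma~\ref{defect}, for small $\eps$ we obtain
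\[
\F+h\mathbf 1_{\mathrm{exc}}\ge\frac{\delta_0}2\,\#\{\text{defects}\}+0.02\,\eps^2\,\#\{\text{partial faces}\}
+\sum_{F\text{ hexagonal}}\Big(c_1\sum_e\kappa_e^2+0.8|t_F|\Big),
\]
where $\mathbf 1_{\mathrm{exc}}$ is $1$ if there is an exceptional face and $0$ otherwise. This proves both inequalities.

Suppose there is no exceptional face and $\F=0$. Then all faces are hexagonal, none is partial, and $\kappa_e=t_F=0$ throughout. Adjacent faces share vertices, so either every $k_F$ is $0$ or every $k_F$ is $6$. The three sides of each small face have equal curvature, so it is a Reuleaux triangle and $\Gamma$ has straight edges. Finally, equality must hold in the isoperimetric inequality for each hexagon. Thus $\Gamma$ is a regular honeycomb, with area $1$ or $1+2\eps$ respectively.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{torus} in case (b)]
Here $a_F=0$. For a hexagonal face let $\sigma_F=s_0\sqrt{A_F}$ be the side of the regular hexagon of area $A_F$. We claim that
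\begin{equation}\label{hex}
\sum_es_e-6\sigma_F\ge\tfrac14\sum_e(s_e-\sigma_F)^2.
\end{equation}
First take a hexagon inscribed in a circle of radius $\rho$, with central angles $\pi/3+\phi_e$. To leading order in $\phi$,
\[
\sum s_e=6\rho-\frac\rho8\sum\phi_e^2,\qquad
6\sigma_F=6\rho-\frac\rho4\sum\phi_e^2,\qquad
s_e-\sigma_F=\frac{\sqrt3}2\rho\,\phi_e.
\]
This gives \eqref{hex} with a constant close to $1/(6s_0)>0.26$. Any other hexagon with the same sides has smaller area. Lowering $\sigma_F$ slightly increases the left side of \eqref{hex} more than the right, so the claim follows.

By concavity, $\sqrt{|F|}\le\sqrt{A_F}+T_F/(2\sqrt{A_F})$. Also $h\sqrt{|F|}-w(|F|)\ge0.9\,t_F$, where now $t_F=\dist(|F|,[1-\eps,1])$. With \eqref{excess} and \eqref{hex}, this gives
\[
\G(F)\ge\sum_e\Big(12x_e^2+\tfrac18(s_e-\sigma_F)^2\Big)+0.9\,t_F+q_FT_F,
\qquad q_F=\frac h2\Big(1-\frac{s_0}{\sigma_F}\Big).
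\]
Again we regroup the last term by edges. For an edge between hexagonal faces, $|q_F-q_{F'}|\le1.6|\sigma_F-\sigma_{F'}|$. So its contribution is absorbed by
\[
18x_e^2+\tfrac18(s_e-\sigma_F)^2+\tfrac18(s_e-\sigma_{F'})^2
\ge18x_e^2+\tfrac1{16}(\sigma_F-\sigma_{F'})^2\ge2|x_e||\sigma_F-\sigma_{F'}|.
\]
This leaves $3\sum x_e^2$ in each hexagonal face $F$. For the edges which $F$ shares with defects, we use
\[
|q_F|\le0.48(\eps+t_F+|T_F|),\qquad|T_F|\sum|x_e|\le6\sum x_e^2,\qquad\sum|x_e|\le1.
\]
Their total contribution is at least $-2.9\sum x_e^2-0.5\,t_F$, less $\eps$ for each such edge. We charge these last amounts to the defects. Both inequalities now follow from \eqref{sum} and Lemma~\ref{defect}.

If there is no exceptional face and $\F=0$, then there are no defects and $x_e=t_F=0$ throughout. It follows that $s_e=\sigma_F$ for every edge of every face, so the faces are congruent regular hexagons.
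\end{proof}

\subsection*{Minimality}

By Lemma~\ref{exist} and Proposition~\ref{torus}, every finite partition of $\T$ satisfies $\F\ge-h$. Take a periodic tiling with lattice $\Lambda$ and arbitrary areas. For large $j$ it projects to a partition of $\R^2/j\Lambda$, so $j^2\big(P-\sum w(|E|)\big)\ge-h$. Letting $j\to\infty$, we get
\begin{equation}\label{periodic}
P\ge\sum w(|E|)\qquad\text{for every periodic tiling.}
\end{equation}
In case (a), $w(1)=h$ and $w(\eps)=g$. In case (b), $w(a)=h\sqrt a$ on $[1-\eps,1]$. This proves the inequalities in Theorem~\ref{main}.

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that a compactly supported, area-preserving change lowers the perimeter of the decorated honeycomb. Repeating it along a sparse sublattice gives a periodic tiling which violates \eqref{periodic}. So the decorated honeycomb is locally minimizing.

A least-perimeter cluster exists and is bounded \cite[Theorem 29.1]{Maggi}. Place it in a large torus and count its exterior as one more chamber, whose reward is $h$. Then $\F\ge-h$ gives both lower bounds.

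For the first upper bound, take a roughly square patch of $\lceil M/2\rceil$ periods of the decorated honeycomb, discarding one triangle if $M$ is odd. Add a separate, roughly square patch of $N-\lceil M/2\rceil$ unit hexagons. For the second upper bound, use two patches of regular hexagons, one for each area.
\end{proof}

\subsection*{Uniqueness}

Let a periodic tiling give equality in Theorem~\ref{main}. Project it to $\T=\R^2/j\Lambda$, with $j$ so large that the closed geodesics are much longer than $1$ and than the diameters of the chambers. Then $\F=0$.

Redistributing a unit disc produces the projection of another periodic tiling, for which $\F\ge0$ by \eqref{periodic}. So the partition is regular. Splitting its chambers into faces does not increase $\F$, so the tiling by faces also has $\F=0$. This tiling is locally optimal, again by \eqref{periodic}, since merging two adjacent faces also leaves all chambers bounded. It has no exceptional face, because its faces lift to bounded sets. By Proposition~\ref{torus} it is one of the honeycombs listed there.

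It remains to see that each original chamber is a single face. The areas force this, with one possible exception: in case (a), a unit chamber might be a union of $1/\eps$ triangles. But splitting such a chamber would raise its reward from $h$ to $g/\eps$ and make $\F$ negative, contrary to \eqref{periodic}. This completes the proof of Theorem~\ref{main}. \qed

\section{Some conjectures}

Table~\ref{table} summarizes the two-area problem, in terms of the arrangement giving the least perimeter per chamber.

\begin{table}[ht]
\centering
\begin{tabular}{c|ccc}
 & $0<M<2N$ & $M=2N$ & $M>2N$\\ \hline
$\eps\le\eps_0$ & plain and decorated phases & decorated honeycomb & open\\
$\eps_0<\eps<1-\eps_0$ & open & open & open\\
$1-\eps_0\le\eps<1$ & two honeycombs & two honeycombs & two honeycombs
\end{tabular}
\caption{Optimal arrangements of $N$ chambers of area $1$ and $M$ of area $\eps$.}\label{table}
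\end{table}

When $M>2N$ and $\eps$ is small, the inequality of Theorem~\ref{main}(a) still holds, but we do not expect it to be sharp. We conjecture that the extra small chambers gather at the vertices of a honeycomb. The least perimeter should then be governed, to order $\sqrt\eps$, by the optimal clusters with several equal finite chambers and three infinite ones.

For intermediate $\eps$, the tilings of \cite{FT,TGF,NNP1} are the natural candidates. Corollary~\ref{cor} shows that they must be compared not only with two sorted honeycombs, but also with mixtures of phases having different ratios $M/N$.

Finally, we conjecture that the decoration can be repeated. For areas $1\gg\eps_1\gg\eps_2\gg\cdots\gg\eps_k$, present in the proportions $1:2:6:\cdots:2\cdot3^{k-1}$, the optimal tiling should be obtained by placing a triangle at every vertex of the previous one.

\end{document}
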